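\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\irn}{\int_{\R^N}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Born--Infeld ground states by truncation]{Ground states of the nonlinear Born--Infeld problem: a proof by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bieganowski, Ikoma and Mederski on ground state solutions to
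\[
\dv\left(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\right)+f(u)=0,\quad x\in\R^N.
\]
One argument covers both the zero and the positive mass case. Minimizing sequences on the Poho\v{z}aev set are shown to be compact by truncating them inside a fixed ball, so that no profile decomposition is needed. Minimizers are shown to be smooth by rearrangement and an ordinary differential equation, so that no elliptic regularity theory is needed. One of the original assumptions turns out to be superfluous. We also recover the sharp Sobolev-type inequality and, with the help of a regularity theorem of Bartnik and Simon, nonradial solutions for all $N\geq4$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the equation
\begin{equation}\label{eq:BI}
\dv\left(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\right)+f(u)=0,\quad x\in\R^N.
\end{equation}
The operator in \eqref{eq:BI} governs electrostatic potentials in the theory of Born and Infeld \cite{BI}, in which a point charge has finite energy. It is also the mean curvature operator of spacelike graphs in Minkowski space \cite{BS}. With $F(s):=\int_0^sf(t)\,dt$, the energy of \eqref{eq:BI} is
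\[
I(u):=\Psi(u)-\Phi(u),\quad
\Psi(u):=\irn\left(1-\sqrt{1-|\nabla u|^2}\right)dx,\quad
\Phi(u):=\irn F(u)\,dx,
\]
where $\Psi(u):=\infty$ unless $|\nabla u|\leq1$ a.e. Thus $\Psi$ is convex but not smooth.

The first existence results for \eqref{eq:BI} concern radial solutions. They were obtained by approximating the operator \cite{BDD,MP} or by shooting \cite{Azz}. In \cite{BIMM}, nonsmooth critical point theory was used to find infinitely many radial solutions, as well as nonradial ones for $N=4$ and $N\geq6$. Bieganowski, Ikoma and Mederski \cite{BIM} then found solutions of least energy with no symmetry imposed. They minimized $I$ on a Poho\v{z}aev set and recovered compactness from a profile decomposition. Mederski and Zeng carried this method over to nonlocal and to normalized problems \cite{MZ1,MZ2}. They also showed that all ground states are radial; for pure powers see also Luo \cite{Luo}.

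Our aim is to prove the main theorems of \cite{BIM} by elementary means. The constraint $|\nabla u|\leq1$ works in our favour: it yields locally uniform convergence, and it is preserved by truncation.

In each of the two cases below a Banach space $X$ is fixed. A \emph{solution} of \eqref{eq:BI} is a function $u\in X\cap\cC^2(\R^N)$ with $|\nabla u|<1$ that satisfies the equation pointwise. A \emph{ground state solution} is a nontrivial solution whose energy is least among all nontrivial solutions. As in \cite{Sz}, $u\in X$ is a \emph{critical point} of $I$ if $\Psi(u)<\infty$ and
\begin{equation}\label{eq:crit}
\Psi(v)-\Psi(u)\geq\irn f(u)(v-u)\,dx\quad\text{for all }v\in X.
\end{equation}
The Poho\v{z}aev functional, the Poho\v{z}aev set and the corresponding level are
\[
M(u):=I(u)-\frac1N\irn f(u)u\,dx,\quad
\cM:=\{u\in X\setminus\{0\}:M(u)=0\},\quad
c:=\inf_{\cM}I,
\]
and the mountain pass level is
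\[
c_{MP}:=\inf_{\gamma\in\Gamma}\sup_{t\in[0,1]}I(\gamma(t)),\quad
\Gamma:=\{\gamma\in\cC([0,1];X):\gamma(0)=0,\ I(\gamma(1))<0\}.
\]

\subsection{The zero mass case}

Let $N\geq3$ and $2^*:=2N/(N-2)$. Fix $j_0\in\N$ with $2j_0>\max\{2^*,N\}$, and take
\[
X:=\{u\in L^{2^*}(\R^N):\nabla u\in L^2\cap L^{2j_0}\},\quad
\|u\|_X:=\|\nabla u\|_2+\|\nabla u\|_{2j_0}.
\]
We say that a function is \emph{increasing in $|s|$} if it increases on $(0,\infty)$ and decreases on $(-\infty,0)$; evenness is not implied. With $H(s):=F(s)+f(s)s/N$, the assumptions are:
\begin{enumerate}[label=(F\arabic*)]
\item $f\in\cC^1(\R)$ and $f(0)=0$;
\item $\limsup_{s\to0}f'(s)/|s|^{2^*-2}=0$;
\item $sH'(s)>0$ for $s\neq0$;
\item $H(s)\to\infty$ as $|s|\to\infty$;
\item $f(s)s$ is nondecreasing in $|s|$.
\end{enumerate}

\begin{Th}\label{th:1}
Let $N\geq3$ and let {\rm(F1)--(F5)} hold. Then:
\begin{enumerate}[label={\rm(\roman*)}]
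\item $0<c=c_{MP}$;
\item after suitable translations, any minimizing sequence for $c$ is relatively compact in $X$; every limit of such a sequence lies in $\cM$, has energy $c$ and is a ground state solution of \eqref{eq:BI};
\item every ground state solution has the form $\pm V(|x-x_0|)$ with $x_0\in\R^N$, $V>0$ on $[0,\infty)$ and $V'<0$ on $(0,\infty)$.
\end{enumerate}
\end{Th}

In \cite{BIM} it is assumed in addition that $|F(s)|\leq C|f(s)s|$, which is condition (F6) there. Part (iii) contains the assertions of \cite{BIM} that ground states have a strict sign and that a radial one exists. For pure powers, Theorem \ref{th:1} gives the form found in \cite{BIM} of an inequality from \cite{BDD}.

\begin{Th}\label{th:2}
Let $N\geq3$, $p>2^*$ and $f(s)=|s|^{p-2}s$. Then
\[
\Psi(u)\geq\frac{N+p}{Np}\,(Nc)^{\frac{p}{N+p}}\left(\irn|u|^p\,dx\right)^{\frac{N}{N+p}}\quad\text{for all }u\in X.
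\]
The nonzero optimizers are exactly the functions $\theta v(\cdot/\theta)$, where $\theta>0$ and $v$ is a ground state solution.
\end{Th}

\subsection{The positive mass case}

Now let $N\geq1$. Fix $j_0\in\N$ with $2j_0>N$, and take
\[
X:=\{u\in H^1(\R^N):\nabla u\in L^{2j_0}\},\quad\|u\|_X:=\|u\|_{H^1}+\|\nabla u\|_{2j_0}.
\]
Here $f(s)=-s+g(s)$, where $g\in\cC^1(\R)$ satisfies:
\begin{enumerate}[label=(G\arabic*)]
\item $g(0)=g'(0)=0$;
\item $g(s)/s$ is strictly increasing in $|s|$;
\item $g(s)/s\to\infty$ as $|s|\to\infty$.
\end{enumerate}

\begin{Th}\label{th:3}
Let $N\geq1$ and let {\rm(G1)--(G3)} hold. Then assertions {\rm(i)--(iii)} of Theorem \ref{th:1} are true.
\end{Th}

\subsection{Nonradial solutions}

Let $2\leq k\leq N/2$. Write $x=(x_1,x_2,x_3)\in\R^k\times\R^k\times\R^{N-2k}$ and $\tau x:=(x_2,x_1,x_3)$. Following \cite{BW}, let $X_\tau$ consist of the functions $u\in X$ that are radial in $x_1$ and in $x_2$ and satisfy $u\circ\tau=-u$. The only radial function in $X_\tau$ is zero.

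\begin{Th}\label{th:4}
Let $N\geq4$, let {\rm(F1)--(F5)} or {\rm(G1)--(G3)} hold, and let $f$ be odd. Then $c_\tau:=\inf_{\cM\cap X_\tau}I$ is attained at a critical point of $I$, which is a nonradial solution of \eqref{eq:BI}. Moreover, $c_\tau>2c$.
\end{Th}

The December 2025 version of \cite{BIM} also allows $x_1$ and $x_2$ to have different dimensions. That case has to be excluded; see Remark \ref{rem:unequal}.

\subsection{Comments}

The set $\cM$ and the projection onto it by scaling are taken from \cite{BIM}. As in Shatah \cite{Sh}, we regard $c$ as the infimum of a positive functional $J$ on $\{M\leq0\}\setminus\{0\}$. The proof then has three steps.

The first step is compactness (Lemma \ref{lem:cut}), and it is the main new point. Suppose that a minimizing sequence converges locally uniformly to $u\neq0$. Inside a large ball we cut its elements off at a small height. This lowers $J$ below $c$, so the new functions have $M>0$, and this forces $M(u)\leq0$. The logic is that of Brezis and Lieb \cite{BL}. However, their remainder $u_n-u$ need not satisfy the gradient constraint, whereas the truncated function does, and it differs from $u_n$ only on a fixed ball. This observation replaces the vanishing lemma, the splitting lemma and the profile decomposition of \cite{BIM,MZ1}. The bound on minimizing sequences comes from a rescaling device of Jeanjean \cite{Je}, in the form used by Szulkin and Weth \cite{SW}.

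The second step shows that minimizers are critical points (Lemma \ref{lem:crit}). We compare two scaling curves at the same value of the parameter, as is done for Nehari manifolds in \cite{SW}. Only the continuity of the projection is needed, in place of the rate estimates and case distinctions of \cite{BIM}. An abstract nonsmooth result of this kind is given in the appendix of \cite{MZ1}.

The third step is regularity. In \cite{BIM} it rests on \cite{BIMM} and Schauder theory, with a separate proof for $N=1$. We show instead that minimizers are radial \emph{before} they are known to be smooth, and radial critical points can be integrated explicitly (compare \cite{BdAP}). Symmetry is obtained from the equality case of the P\'olya--Szeg\H{o} inequality, as in \cite{Luo}. The special case of the Brothers--Ziemer theorem \cite{BZ,FV} that we need is proved in a few lines.

Apart from basic facts on Sobolev spaces and ordinary differential equations, Theorems \ref{th:1}--\ref{th:3} therefore rely only on the coarea formula and on the isoperimetric and P\'olya--Szeg\H{o} inequalities.

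Section \ref{sec:pre} contains the preliminaries and Section \ref{sec:comp} the compactness argument. Theorems \ref{th:1}--\ref{th:3} are proved in Section \ref{sec:gs}, and Theorem \ref{th:4} in Section \ref{sec:nr}.

\section{Functional setting and the projection onto the Poho\v{z}aev set}\label{sec:pre}

Put $(m,p_0):=(0,2^*)$ in the zero mass case and $(m,p_0):=(1,2)$ in the positive mass case. We write $f(s)=-ms+g(s)$ in both cases, and terms with a factor $m$ are omitted when $m=0$. The space $X$ embeds continuously into $L^{p_0}(\R^N)$ and into the space of continuous functions vanishing at infinity, with the supremum norm. The convex set $D:=\{u\in X:\Psi(u)<\infty\}$ consists of the $1$-Lipschitz functions $u\in L^{p_0}(\R^N)$ with $\nabla u\in L^2$, and it contains $\cM$.

For $|t|\leq1$ we have
\begin{equation}\label{eq:series}
\psi(t):=1-\sqrt{1-t^2}=\sum_{j\geq1}b_jt^{2j}\leq t^2,\quad b_1=\tfrac12,\quad b_j>0.
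\end{equation}
Hence $\Psi$ is continuous on $D$, by dominated convergence. If $1$-Lipschitz functions $v_n$ converge to $v$ locally uniformly in an open set $\Omega$, then the weak lower semicontinuity of each term of the series gives
\begin{equation}\label{eq:lsc}
\int_\Omega\psi(|\nabla v|)\,dx\leq\liminf_{n\to\infty}\int_\Omega\psi(|\nabla v_n|)\,dx.
\end{equation}

Set
\[
G(s):=\int_0^sg(t)\,dt,\quad h(s):=g(s)s-2mG(s),\quad K(s):=G(s)+\frac1Ng(s)s.
\]
Besides $f\in\cC^1(\R)$, the next lemma contains all that we use about the nonlinearity.

\begin{Lem}\label{lem:g}
\begin{enumerate}[label={\rm(\alph*)}]
\item $g(s)s>0$ for $s\neq0$, and $g(s)s=o(|s|^{p_0})$ as $s\to0$.
\item $h(s)>0$ for $s\neq0$, and $h$ is nondecreasing in $|s|$.
\item $K(s)/s^{2m}$ is strictly increasing in $|s|$; it tends to $0$ as $s\to0$ and to $\infty$ as $|s|\to\infty$.
\end{enumerate}
\end{Lem}

\begin{proof}
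Let $m=0$. By (F5), $f(s)s\geq0$. If $f(s_0)=0$ for some $s_0\neq0$, then $f$, and hence $H$, vanishes between $0$ and $s_0$, contrary to (F3). Integrating (F2) completes (a). Since $h(s)=f(s)s$ and $K=H$, the rest follows from (F3)--(F5).

Let $m=1$. Then $q(s):=g(s)/s$ increases strictly in $|s|$ from $0$ to $\infty$, which gives (a). Parts (b) and (c) follow from $h'(s)=s^2q'(s)$ and $K(s)/s^2=\int_0^1q(ts)t\,dt+q(s)/N$.
\end{proof}

By (a), $|f(s)|\leq C|s|^{p_0-1}$ on bounded intervals, so $\Phi\in\cC^1(X;\R)$. For $u\in D$ let $Q(u):=\Psi(u)+\frac m2\|u\|_2^2$. Then
\begin{equation}\label{eq:IM}
I(u)=Q(u)-\irn G(u)\,dx,\quad M(u)=Q(u)+\frac mN\|u\|_2^2-\irn K(u)\,dx.
\end{equation}
By (a), $\omega(r):=\sup_{0<|s|\leq r}K(s)/|s|^{p_0}$ is finite and tends to $0$ as $r\to0$. Also $\|u\|_{p_0}^2\leq CQ(u)$, by Sobolev's inequality if $m=0$. Hence
\begin{equation}\label{eq:small}
0\leq\irn G(u)\,dx\leq\irn K(u)\,dx\leq C\,\omega(\|u\|_\infty)\,Q(u)^{p_0/2}\quad\text{for }u\in D\setminus\{0\}.
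\end{equation}
Finally, define
\begin{equation}\label{eq:J}
J(u):=I(u)-\frac{N}{N+2m}M(u)=\frac{1}{N+2m}\left(2m\Psi(u)+\irn h(u)\,dx\right).
\end{equation}
Then $J>0$ on $D\setminus\{0\}$ and $J=I$ on $\cM$, so $c\geq0$. The functionals $I$, $M$ and $J$ are continuous on $D$.

The scaling $u_\theta:=\theta u(\cdot/\theta)$, $\theta>0$, preserves $D$, and
\begin{equation}\label{eq:fiber}
I(u_\theta)=\theta^N\big(\Psi(u)-\Phi(\theta u)\big),\quad\frac{d}{d\theta}I(u_\theta)=\frac N\theta M(u_\theta).
\end{equation}

\begin{Lem}\label{lem:proj}
For each $u\in D\setminus\{0\}$ there is $\theta(u)>0$ such that $M(u_\theta)$ has the same sign as $\theta(u)-\theta$. In particular, $u_{\theta(u)}\in\cM$ and $I(u_{\theta(u)})=\max_{\theta>0}I(u_\theta)$. Moreover, $I(u_\theta)\to-\infty$ as $\theta\to\infty$.
\end{Lem}

\begin{proof}
By \eqref{eq:IM},
\[
\theta^{-N-2m}M(u_\theta)=\theta^{-2m}\Psi(u)+m\,\frac{N+2}{2N}\|u\|_2^2-\irn\theta^{-2m}K(\theta u)\,dx.
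\]
By Lemma \ref{lem:g}(c) and monotone and dominated convergence, the last integral increases continuously and strictly from $0$ to $\infty$ as $\theta$ runs through $(0,\infty)$. So the right-hand side is strictly decreasing, is positive for small $\theta$, and tends to $-\infty$. Now use \eqref{eq:fiber}.
\end{proof}

From now on, a \emph{minimizer} is an element $u\in\cM$ with $I(u)=c$.

\begin{Lem}\label{lem:key}
If $u\in D\setminus\{0\}$ and $M(u)\leq0$, then $J(u)\geq c$. If moreover $J(u)\leq c$, then $u$ is a minimizer.
\end{Lem}

\begin{proof}
Lemma \ref{lem:proj} gives $\theta:=\theta(u)\leq1$. By \eqref{eq:J} and Lemma \ref{lem:g}(b),
\[
c\leq I(u_\theta)=J(u_\theta)\leq\theta^NJ(u)\leq J(u).
\]
Since $J(u)>0$, the last inequality is strict unless $\theta=1$.
\end{proof}

\section{Compactness of minimizing sequences}\label{sec:comp}

In this section $(u_n)\subset\cM$ is a minimizing sequence, so that $I(u_n)=J(u_n)\to c$.

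\begin{Lem}\label{lem:bounds}
We have $\sup_nQ(u_n)<\infty$ and $0<\inf_n\|u_n\|_\infty\leq\sup_n\|u_n\|_\infty<\infty$.
\end{Lem}

\begin{proof}
If $\|u_n\|_\infty>1$, then $|u_n|\geq1$ on a ball of radius $\|u_n\|_\infty-1$, because $u_n$ is $1$-Lipschitz. On this ball $h(u_n)\geq\min\{h(1),h(-1)\}>0$. Since $J(u_n)$ is bounded, so is $\|u_n\|_\infty$.

Suppose that $Q(u_n)\to\infty$ along a subsequence. As $Q(u_\theta)=\theta^N\Psi(u)+\frac m2\theta^{N+2}\|u\|_2^2$, there are $\theta_n\to0$ such that $v_n:=(u_n)_{\theta_n}$ satisfies $Q(v_n)=c+1$. Then $\|v_n\|_\infty\to0$, so $I(v_n)\to c+1$ by \eqref{eq:IM} and \eqref{eq:small}. But $I(v_n)\leq I(u_n)\to c$ by Lemma \ref{lem:proj}, a contradiction.

Finally, $M(u_n)=0$ and \eqref{eq:small} give $0<Q(u_n)\leq C\omega(\|u_n\|_\infty)Q(u_n)^{p_0/2}$. Since $p_0\geq2$ and $Q(u_n)$ is bounded, $\omega(\|u_n\|_\infty)$ stays away from zero, and so does $\|u_n\|_\infty$.
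\end{proof}

We shall use the truncation $T_\eps s:=\max\{-\eps,\min\{s,\eps\}\}$. For $v\in D$, at almost every point one of the gradients of $T_\eps v$ and $v-T_\eps v$ vanishes and the other equals $\nabla v$. Also $T_\eps v\to0$ in $X$ as $\eps\to0$, by dominated convergence.

\begin{Lem}\label{lem:cut}
If $u_n\to u\neq0$ locally uniformly, then $u$ is a minimizer and $u_n\to u$ in $X$.
\end{Lem}

\begin{proof}
By Lemma \ref{lem:bounds}, $u\in D$, $\nabla u_n\rightharpoonup\nabla u$ in $L^2$ and $u_n\rightharpoonup u$ in $L^{p_0}$. By \eqref{eq:lsc} and Fatou's lemma, $J(u)\leq c$.

\emph{Step 1: $u$ is a minimizer.} By Lemma \ref{lem:key} it suffices to show that $M(u)\leq0$. Let $\eps>0$ be so small that $J(T_\eps u)<J(u)$. Choose an open ball $B$, centred at the origin, such that $|u|<\eps$ on $\R^N\setminus B$. For large $n$ we have $|u_n|<\eps$ on $\partial B$, and therefore
\[
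w_n:=\begin{cases}T_\eps u_n&\text{in }B,\\ u_n&\text{in }\R^N\setminus B\end{cases}
\]
belongs to $D\setminus\{0\}$. Since $T_\eps u=u$ outside $B$, \eqref{eq:lsc} gives
\[
\liminf_{n\to\infty}\big(\Psi(u_n)-\Psi(w_n)\big)
=\liminf_{n\to\infty}\int_B\psi\big(|\nabla(u_n-T_\eps u_n)|\big)\,dx
\geq\Psi(u)-\Psi(T_\eps u).
\]
Each of $J$ and $M$ has the form $a\Psi(v)+\irn\varphi(v)\,dx$ with $a\geq0$ and $\varphi$ continuous. By uniform convergence on $B$,
\[
\irn\big(\varphi(u_n)-\varphi(w_n)\big)\,dx
=\int_B\big(\varphi(u_n)-\varphi(T_\eps u_n)\big)\,dx
\to\irn\big(\varphi(u)-\varphi(T_\eps u)\big)\,dx.
\]
As $J(u_n)\to c$ and $M(u_n)=0$, we obtain
\[
\limsup_{n\to\infty}J(w_n)\leq c-J(u)+J(T_\eps u)<c,\qquad
\limsup_{n\to\infty}M(w_n)\leq M(T_\eps u)-M(u).
\]
By Lemma \ref{lem:key}, the first estimate forces $M(w_n)>0$ for large $n$. The second then gives $M(u)\leq M(T_\eps u)$. Letting $\eps\to0$, we get $M(u)\leq0$.

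\emph{Step 2: strong convergence.} Now $J(u_n)\to c=J(u)$. Both terms in \eqref{eq:J} are lower semicontinuous along $(u_n)$, so $\irn h(u_n)\,dx\to\irn h(u)\,dx$. Given $\eta>0$, Lemma \ref{lem:g}(a),(b) provide $C_\eta$ such that
\[
\eta|s|^{p_0}+C_\eta h(s)-G(s)\geq0\quad\text{for }|s|\leq\sup_n\|u_n\|_\infty.
\]
Fatou's lemma, applied to this expression at $s=u_n(x)$, gives
\[
\limsup_{n\to\infty}\irn G(u_n)\,dx\leq\irn G(u)\,dx+\eta\sup_n\|u_n\|_{p_0}^{p_0}.
\]
Since $\eta$ is arbitrary and $I(u_n)\to I(u)$, it follows that $\limsup_nQ(u_n)\leq Q(u)$. By \eqref{eq:series}, $Q(v)$ is the sum of $\frac12(\|\nabla v\|_2^2+m\|v\|_2^2)$ and the lower semicontinuous remainder $\sum_{j\geq2}b_j\|\nabla v\|_{2j}^{2j}$. Hence $\|\nabla u_n\|_2^2+m\|u_n\|_2^2\to\|\nabla u\|_2^2+m\|u\|_2^2$, and weak convergence improves to $\|\nabla(u_n-u)\|_2^2+m\|u_n-u\|_2^2\to0$. As $|\nabla(u_n-u)|\leq2$, the gradients converge in $L^{2j_0}$ too.
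\end{proof}

\begin{Prop}\label{prop:comp}
After suitable translations, $(u_n)$ is relatively compact in $X$. Every limit in $X$ of a minimizing sequence is a minimizer. In particular, $c$ is attained and $c>0$.
\end{Prop}

\begin{proof}
Translate $u_n$ so that $|u_n(0)|=\|u_n\|_\infty$. By Lemma \ref{lem:bounds} and the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence converging locally uniformly to some $u\neq0$. Lemma \ref{lem:cut} applies to it, and $c=J(u)>0$. Convergence in $X$ implies uniform convergence, so the second assertion follows from the same two lemmas.
\end{proof}

\section{The zero and the positive mass case}\label{sec:gs}

\subsection{The ground state level}

The semilinear counterpart of the next lemma is due to Jeanjean and Tanaka \cite{JT}.

\begin{Lem}\label{lem:mp}
We have $c=c_{MP}$.
\end{Lem}

\begin{proof}
Let $u\in\cM$ and let $R$ be large. By Lemma \ref{lem:proj}, the path $t\mapsto u_{Rt}$, extended by $0$ at $t=0$, belongs to $\Gamma$, and the maximum of $I$ on it is $I(u)$. Hence $c_{MP}\leq c$.

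Conversely, let $\gamma\in\Gamma$. We may assume that $\gamma$ stays in $D$, since otherwise $\sup I\circ\gamma=\infty$. From $I(\gamma(1))<0$ and \eqref{eq:J} we get $M(\gamma(1))<0$, so $J(\gamma(1))\geq c$ by Lemma \ref{lem:key}. By continuity, $J(\gamma(t))=c>0$ for some $t$. Lemma \ref{lem:key} now gives $M(\gamma(t))\geq0$, and \eqref{eq:J} gives $I(\gamma(t))\geq c$.
\end{proof}

We also need the Poho\v{z}aev identity (compare \cite{BIMM}).

\begin{Lem}\label{lem:poh}
Every solution $u$ of \eqref{eq:BI} satisfies $M(u)=0$.
\end{Lem}

\begin{proof}
Put $A:=\nabla u/\sqrt{1-|\nabla u|^2}$ and $\ell:=\psi(|\nabla u|)-F(u)$. Test the equation with the compactly supported Lipschitz function $u-T_\eps u$ and let $\eps\to0$. This gives $\irn A\cdot\nabla u\,dx=\irn f(u)u\,dx<\infty$. By \eqref{eq:BI}, the vector field $Y:=\ell x-(x\cdot\nabla u)A$ satisfies $\dv Y=N\ell-A\cdot\nabla u$. Since $|Y|/|x|\leq|\ell|+A\cdot\nabla u\in L^1(\R^N)$, the flux of $Y$ through $\{|x|=R\}$ tends to zero along some sequence $R\to\infty$. Hence $NI(u)=\irn f(u)u\,dx$.
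\end{proof}

\subsection{Minimizers satisfy the variational inequality}

\begin{Lem}\label{lem:crit}
Every minimizer $u$ is a critical point of $I$.
\end{Lem}

\begin{proof}
It is enough to check \eqref{eq:crit} for $v\in D$. For small $t>0$ put $u^t:=u+t(v-u)\in D\setminus\{0\}$ and $\theta_t:=\theta(u^t)$. For fixed $\theta\neq1$ we have $M((u^t)_\theta)\to M(u_\theta)$ as $t\to0$, and the limit has the sign of $1-\theta$. Thus $\theta_t\to1$. By Lemma \ref{lem:proj},
\[
I\big((u^t)_{\theta_t}\big)\geq c=I(u)\geq I(u_{\theta_t}).
\]
By \eqref{eq:fiber} and the convexity of $\Psi$, this implies
\[
\Phi(\theta_tu^t)-\Phi(\theta_tu)\leq\Psi(u^t)-\Psi(u)\leq t\big(\Psi(v)-\Psi(u)\big).
\]
Divide by $t$ and let $t\to0$. Since $\Phi$ is of class $\cC^1$, the left-hand side tends to $\Phi'(u)(v-u)$.
\end{proof}

\subsection{Symmetry and regularity of minimizers}

\begin{Lem}\label{lem:ode}
Let $v(x)=V(|x|)$ be a nonzero critical point of $I$ with $V$ nonincreasing. Then $v$ is a solution of \eqref{eq:BI}, $V>0$ on $[0,\infty)$ and $V'<0$ on $(0,\infty)$.
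\end{Lem}

\begin{proof}
Define
\[
z(r):=-r^{1-N}\int_0^rs^{N-1}f(V(s))\,ds,\qquad\zeta:=\frac{z}{\sqrt{1+z^2}}.
\]
Then $z,\zeta\in\cC^1([0,\infty))$, $z(0)=0$, $|\zeta|<1$ and $\psi'(\zeta)=z$. Given $R>0$, let $W$ be the continuous function with $W'=\zeta$ on $(0,R)$ and $W=V$ on $[R,\infty)$. Then $W(|x|)\in D$, and \eqref{eq:crit} together with an integration by parts gives
\[
\int_0^R\big(\psi(\zeta)-\psi(V')\big)r^{N-1}dr
\geq\int_0^Rf(V)(W-V)r^{N-1}dr
=\int_0^R\psi'(\zeta)(\zeta-V')r^{N-1}dr.
\]
By strict convexity, $\psi(\zeta)-\psi(V')<\psi'(\zeta)(\zeta-V')$ wherever $V'\neq\zeta$. So $V'=\zeta$ a.e. Hence $V\in\cC^2([0,\infty))$, $V'(0)=0$, $|V'|<1$ and
\begin{equation}\label{eq:ode}
\big(r^{N-1}\psi'(V')\big)'+r^{N-1}f(V)=0,
\end{equation}
which means that $v$ is a solution.

Suppose that $V'(r_0)=0$ for some $r_0>0$. Since $V'\leq0$, also $V''(r_0)=0$, and \eqref{eq:ode} gives $f(V(r_0))=0$. By uniqueness for the Cauchy problem, $V$ is constant. This is impossible, as $v\neq0$ vanishes at infinity. Thus $V'<0$ on $(0,\infty)$, and consequently $V>0$.
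\end{proof}

We recall the P\'olya--Szeg\H{o} inequality (see \cite{Ta} and \cite[Chapter 3]{Ba}). If $u\geq0$ is Lipschitz and vanishes at infinity, then its symmetric decreasing rearrangement $u^*$ is Lipschitz and $\|\nabla u^*\|_q\leq\|\nabla u\|_q$ for $1\leq q\leq\infty$.

\begin{Prop}\label{prop:sym}
Every minimizer $u$ is a solution of \eqref{eq:BI} of the form described in Theorem \ref{th:1}{\rm(iii)}.
\end{Prop}

\begin{proof}
\emph{Step 1: sign.} Let $u_+:=\max\{u,0\}$ and $u_-:=\min\{u,0\}$. Then $J(u_+)+J(u_-)=c$ and $M(u_+)+M(u_-)=0$. If both functions were nonzero, then $J(u_\pm)<c$, and Lemma \ref{lem:key} would give $M(u_\pm)>0$, a contradiction. Replacing $u$ by $-u$ and $f(s)$ by $-f(-s)$ if necessary, we may assume that $u\geq0$.

\emph{Step 2: rearrangement.} Let $v:=u^*$. By the P\'olya--Szeg\H{o} inequality and \eqref{eq:series}, $v\in D$ and $\Psi(v)\leq\Psi(u)$. The integrals without gradients are unchanged, so $M(v)\leq0$ and $J(v)\leq c$. By Lemma \ref{lem:key}, $v$ is a minimizer, and by Lemmas \ref{lem:crit} and \ref{lem:ode} it is a solution $V(|x|)$ with $V>0>V'$ on $(0,\infty)$. Moreover, $M(v)=M(u)$ gives $\Psi(v)=\Psi(u)$. Comparing the series \eqref{eq:series} term by term, we get $\|\nabla v\|_2=\|\nabla u\|_2$.

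\emph{Step 3: $u$ is a translate of $v$.} Let $\varrho:(0,V(0)]\to[0,\infty)$ be the inverse of $V$. Put $\beta(t):=|V'(\varrho(t))|$ and $\beta(0):=0$, so that $|\nabla v|=\beta(v)$. By equimeasurability,
\[
\|\beta(u)\|_2=\|\beta(v)\|_2=\|\nabla v\|_2=\|\nabla u\|_2.
\]
With $P$ denoting perimeter, the coarea formula and the isoperimetric inequality give
\[
\irn\beta(u)|\nabla u|\,dx=\int_0^{V(0)}\beta(t)P(\{u>t\})\,dt
\geq\int_0^{V(0)}\beta(t)P(\{v>t\})\,dt=\|\nabla v\|_2^2.
\]
Hence $\irn(|\nabla u|-\beta(u))^2\,dx\leq0$, that is, $|\nabla u|=\beta(u)$ a.e. Since $\varrho'=-1/\beta$ on $(0,V(0))$, the function $\varrho(\max\{a,\min\{u,b\}\})$ is $1$-Lipschitz whenever $0<a<b<V(0)$. Choose $x_0$ with $u(x_0)=\max u=V(0)$ and compare the values of this function at $x$ and $x_0$:
\[
\max\{a,\min\{u(x),b\}\}\geq V\big(\varrho(b)+|x-x_0|\big).
\]
Letting $a\to0$ and $b\to V(0)$, we find that $u\geq v(\cdot-x_0)$. As $\|u\|_{p_0}=\|v\|_{p_0}$, equality holds.
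\end{proof}

\begin{proof}[Proof of Theorems \ref{th:1} and \ref{th:3}]
By Propositions \ref{prop:comp} and \ref{prop:sym}, minimizers exist and are solutions. By Lemma \ref{lem:poh}, every nontrivial solution lies in $\cM$. Therefore the ground state solutions are exactly the minimizers. Now (i) follows from Proposition \ref{prop:comp} and Lemma \ref{lem:mp}, (ii) from Proposition \ref{prop:comp}, and (iii) from Proposition \ref{prop:sym}.
\end{proof}

\subsection{The Sobolev-type inequality}

\begin{proof}[Proof of Theorem \ref{th:2}]
The computation is that of \cite{BIM}. We may assume that $u\in D\setminus\{0\}$. For $\theta=\theta(u)$, the equation $M(u_\theta)=0$ reads $\Psi(u)=\frac{N+p}{Np}\theta^p\|u\|_p^p$. Hence
\[
Nc\leq NJ(u_\theta)=\theta^{N+p}\|u\|_p^p=\left(\frac{Np}{N+p}\Psi(u)\right)^{\frac{N+p}{p}}\|u\|_p^{-N}.
\]
This is the asserted inequality, and equality holds precisely when $u_{\theta(u)}$ is a minimizer.
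\end{proof}

\section{Nonradial solutions}\label{sec:nr}

For critical points that are not radial we need the following theorem of Bartnik and Simon \cite[Theorem 4.1 and Corollary 4.2]{BS}. Let $B\subset\R^N$, $N\geq2$, be a ball and let $\rho\in L^\infty(B)$. Suppose that $u$ minimizes $\int_B(\psi(|\nabla w|)-\rho w)\,dx$ among the $1$-Lipschitz functions $w$ with $w=u$ on $\partial B$. Let $E$ be the union of the chords $[x,y]$, $x,y\in\partial B$, for which $|u(x)-u(y)|=|x-y|$. Then on $B\setminus\overline E$ the function $u$ is of class $\cC^1\cap W^{2,2}_{\rm loc}$, satisfies $|\nabla u|<1$, and solves $-\dv(\nabla u/\sqrt{1-|\nabla u|^2})=\rho$.

The following consequence is known \cite{BdAP,BIMM,BIM}. Together with Lemmas \ref{lem:poh} and \ref{lem:crit}, it shows that $c$ is also the least energy of the nontrivial critical points of $I$.

\begin{Lem}\label{lem:reg}
Every critical point $u$ of $I$ is a solution of \eqref{eq:BI}.
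\end{Lem}

\begin{proof}
By \eqref{eq:crit}, the theorem just quoted applies in every ball, with $\rho=f(u)$. If $N=1$, we first regard $u$ as a function on $\R^2$ independent of the second variable; the minimality in discs follows from Fubini's theorem. The chords in $E$ have length at most $2\|u\|_\infty$, so they stay within distance $\|u\|_\infty$ of $\partial B$. As $B$ is arbitrary, the conclusion of the theorem holds in the whole space. The equation is then locally uniformly elliptic with continuous coefficients, and interior $L^q$ and Schauder regularity \cite[Chapter 9]{GT} gives $u\in\cC^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:4}]
The set $D\cap X_\tau$ contains small multiples of $(|x_1|^2-|x_2|^2)e^{-|x|^2}$. It is convex and is preserved by the scaling $u\mapsto u_\theta$, by translations in $x_3$, and by the truncation $u_n\mapsto w_n$ in Lemma \ref{lem:cut}. Thus Lemmas \ref{lem:proj}, \ref{lem:key}, \ref{lem:bounds} and \ref{lem:cut} hold, with the same proofs, for $D\cap X_\tau$, $\cM\cap X_\tau$ and $c_\tau$ in place of $D$, $\cM$ and $c$.

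Let $(u_n)$ be a minimizing sequence for $c_\tau$, let $2\delta:=\inf_n\|u_n\|_\infty>0$, and let $y_n$ be a maximum point of $|u_n|$. After a translation, the third component of $y_n$ is zero. We have $|u_n|\geq\delta$ on the $\delta$-neighbourhood of the orbit of $y_n$ under $\cO(k)\times\cO(k)$. Since $k\geq2$, the measure of this neighbourhood tends to infinity with $|y_n|$. But $\|u_n\|_{p_0}$ is bounded, so $(y_n)$ is bounded. Hence a subsequence of $(u_n)$ converges locally uniformly to some $u\neq0$, and $u$ attains $c_\tau$ by Lemma \ref{lem:cut}.

The proof of Lemma \ref{lem:crit} gives \eqref{eq:crit} for $v\in D\cap X_\tau$. Let $\cG$ be the compact group generated by $\cO(k)\times\cO(k)$ and $\tau$. Let $\chi$ be the character of $\cG$ equal to $1$ on $\cO(k)\times\cO(k)$ and to $-1$ at $\tau$. For $v\in D$, the average $\bar v:=\int_\cG\chi(\sigma)\,v\circ\sigma\,d\sigma$ with respect to normalized Haar measure lies in $D\cap X_\tau$. We have $\Psi(\bar v)\leq\Psi(v)$ by convexity, and $\irn f(u)\bar v\,dx=\irn f(u)v\,dx$ because $f$ is odd. So \eqref{eq:crit} holds for all $v$, and $u$ is a solution by Lemma \ref{lem:reg}.

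Finally, $u_-=-u_+\circ\tau$, so $M(u_+)=\frac12M(u)=0$ and $I(u_+)=\frac12c_\tau$. The function $u_+\in\cM$ has zeros, so it is not a minimizer, by Proposition \ref{prop:sym}. Hence $c_\tau>2c$.
\end{proof}

\begin{Rem}\label{rem:unequal}
Let $x_i\in\R^{k_i}$ with $k_1\neq k_2$, put $r_i:=|x_i|$, and let $f$ be odd. Suppose that $u=U(r_1,r_2,x_3)$ is a solution with $U(r_2,r_1,x_3)=-U(r_1,r_2,x_3)$. With $w:=(1-|\nabla U|^2)^{-1/2}$, equation \eqref{eq:BI} becomes
\[
\dv(w\nabla U)+w\left(\frac{k_1-1}{r_1}\partial_{r_1}U+\frac{k_2-1}{r_2}\partial_{r_2}U\right)+f(U)=0\quad\text{for }r_1,r_2>0.
\]
By antisymmetry, $U$ also solves this equation with $k_1$ and $k_2$ exchanged. Subtracting gives $r_2\partial_{r_1}U=r_1\partial_{r_2}U$. So $U$ is constant on each arc $r_1^2+r_2^2=\mathrm{const}$ with $x_3$ fixed. Since $U=0$ for $r_1=r_2$, we get $u=0$. Thus Theorem \ref{th:4} does not extend to blocks of different dimensions.
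\end{Rem}

\end{document}
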